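\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assume}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\TV}{\mathrm{TV}}

\title[Propagation of chaos for rare events]{Propagation of Chaos for Rare Events and Extremes of Diffusions with Network Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

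\begin{document}

\begin{abstract}
In this paper, we determine when the mean field approximation of $n$ diffusions interacting along a network remains valid for rare events. The coefficients are Lipschitz and uniformly elliptic, the interaction kernel is bounded, and the interaction may enter the volatility. If every particle has at least $d$ neighbors, we prove that the approximation has vanishing relative error on all events of probability $e^{-o(\sqrt d)}$ that concern the terminal states of finitely many particles. If only the drifts interact, the same holds for path events of probability $e^{-o(d)}$. As an application, the extreme particles are close in total variation to those of an independent system when $d\gg(\log n)^2$, respectively $d\gg\log n$. Both thresholds are sharp on every sequence of regular graphs. In the mean field case we obtain the conjectured propagation of chaos for maxima with interacting noise, for Lipschitz elliptic coefficients and for rank-based models.
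\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Propagation of chaos goes back to Kac and McKean (see \cite{Sz}). It says that a few particles in a large weakly interacting system behave like independent solutions of a McKean--Vlasov equation. We refer to \cite{BCW,DGL,JPS,LYZ} for systems interacting along graphs, to \cite{GGP,La} for entropy estimates, and to \cite{Zh} for R\'enyi estimates at stationarity. The largest of $n$ particles is a more delicate object, because it is decided by events of probability $1/n$. Kolliopoulos, Larsson and Zhang showed that it still obeys the mean field approximation when the particles interact through their drifts. Two methods are available: 1) remove the interaction from the whole system by one Girsanov transformation and expand the density, see \cite{KLZ1,KLZ2}, and \cite{BK} for an application to Nash equilibria; 2) for constant volatility, use a synchronous coupling, an argument of Lacker recorded in \cite[Section 2]{KLZ1}.

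These results on extremes concern the complete graph, and they exclude interaction in the volatility. Kolliopoulos, Sanchez and Xiao \cite{KSX} studied models in which a time change moves such an interaction into the drift. They conjectured that the normalized maximum has the same limit as for independent particles. The extension to rank-based models with interacting noise is left open in \cite{KLZ2}. In this paper, we allow both an interacting volatility and an arbitrary network, and we find exactly how large the degrees must be.

To be precise, we consider the system
\begin{align}\label{eq:particle}
\begin{cases}
\dd X^i_t=b(t,X^i_t,Z^i_t)\,\dd t+\sigma(t,X^i_t,Z^i_t)\,\dd W^i_t,\\
Z^i_t=\sum_{j=1}^n w_{ij}\,g(X^i_t,X^j_t),\\
X^i_0=\xi^i,\qquad i=1,\dotsc,n,
\end{cases}
\end{align}
where $0\le w_{ij}\le 1/d$ and $\sum_j w_{ij}\le1$. The main example is $w_{ij}=1_{\{i\sim j\}}/\deg(i)$ on a graph of minimum degree $d$. We compare \eqref{eq:particle} with the independent particles
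\begin{align}\label{eq:limit}
\begin{cases}
\dd \bar X^i_t=b\big(t,\bar X^i_t,\bar z^i_t(\bar X^i_t)\big)\,\dd t+\sigma\big(t,\bar X^i_t,\bar z^i_t(\bar X^i_t)\big)\,\dd W^i_t,\\
\bar z^i_t(x)=\sum_{j=1}^n w_{ij}\,\E[g(x,\bar X^j_t)],\\
\bar X^i_0=\xi^i,\qquad i=1,\dotsc,n.
\end{cases}
\end{align}
A comparison system that keeps the weights in this way is used in \cite{JPS,LYZ} and in \cite[Section 4]{BWZ}. If the rows of $w$ sum to one and the $\xi^i$ are i.i.d., then the $\bar X^i$ are i.i.d.\ solutions of the usual McKean--Vlasov equation.

Let $S$ be a set of $k$ particles, let $A$ be any Borel set, and suppose that $\vartheta=\PP(\bar X^S_T\in A)>0$. Our main estimate (Corollary~\ref{cor:relative}) is
\begin{align}\label{eq:intro}
\left|\frac{\PP(X^S_T\in A)}{\PP(\bar X^S_T\in A)}-1\right|\le C\,\frac{1+\log(d/\vartheta)}{\sqrt d},
\end{align}
valid whenever the right hand side is small. The constant depends neither on $n$ nor on the network. It follows that the leading particles of the two systems are close in total variation if $d/(\log n)^2\to\infty$. If $\sigma$ does not depend on $Z^i$, then $d/\log n\to\infty$ is enough (Theorem~\ref{thm:extremes}). No domain of attraction has to be assumed. Neither condition can be weakened on any sequence of regular graphs, and for two examples we compute the shifted Gumbel law that appears at the threshold (Theorem~\ref{thm:sharp}). In the mean field case, Theorems~\ref{thm:extremes} and \ref{thm:robust} prove the statement conjectured in \cite{KSX} under Lipschitz and ellipticity conditions, without a time change structure. Corollary~\ref{cor:rank} treats rank-based models with smooth coefficients. Our network results require a bounded Lipschitz kernel, so they do not contain the results of \cite{KLZ1,KLZ2} on measurable drifts.

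The proof begins with a stability theorem for It\^o processes. We change the measure only for the noise of the $k$ tagged particles, and we use a feedback drift to bring them exponentially close to a solution of \eqref{eq:limit} at time $T$. This is a coupling by change of measure in the sense of \cite{ATW,Wa}; see also \cite{KuSc}. The main difficulty is to estimate the density. H\"older's inequality would allow the neighbors to be as atypical as the tagged particles, and this costs a factor $\log n$ in the degree. We therefore average over the other particles first, and make large deviation estimates only in the tagged noise. Next we show that the fields felt by the tagged particles have Gaussian fluctuations of size $d^{-1/2}$, conditionally on that noise. Finally, inclusion and exclusion leads from \eqref{eq:intro} to the extremes.

Section 2 contains the stability theorems. In Section 3, we prove propagation of chaos for rare events and for extremes. In Section 4, we show that the thresholds are sharp, and in Section 5 we turn to mean field and rank-based models. Two technical lemmas are proved in the appendices.

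\subsection{Notation}
We fix $T>0$ and a filtered probability space $(\Omega,\cF_T,\mathbb F,\PP)$ satisfying the usual conditions. We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, and for the cardinality of a set. For $S\subset\{1,\dotsc,n\}$ we put $x^S=(x^i)_{i\in S}$. The total variation distance between two laws, or between the laws of two random variables, is $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. Convolution with the Gaussian law $N(0,r^2I)$ is denoted by $P_r$. If $0\le f\le1$, then $P_rf$ is $r^{-1}$-Lipschitz. An inequality between stochastic differentials means that the difference of the two sides is monotone. The positive constants $c,C$ may change from line to line.

\section{Stability}

In this section, $W$ is an $N$-dimensional $\mathbb F$-Brownian motion and $\xi$ is $\cF_0$-measurable. The filtration may carry other noises as well. We compare an It\^o process in $\R^N$ with a diffusion,
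\begin{align}\label{eq:two}
\dd X_t=\beta_t\,\dd t+\varsigma_t\,\dd W_t,\qquad
\dd\bar X_t=\bar b(t,\bar X_t)\,\dd t+\bar\sigma(t,\bar X_t)\,\dd W_t,\qquad X_0=\bar X_0=\xi .
\end{align}

\begin{definition}\label{def:shift}
A shift is a progressively measurable process $u$ with $\int_0^T|u_t|^2\dd t<\infty$ such that
\[
\frac{\dd\Q}{\dd\PP}=\exp\Big(-\int_0^Tu_t\cdot\dd W_t-\frac12\int_0^T|u_t|^2\,\dd t\Big)
\]
defines a probability measure. Given a shift, we put $\wt W_t=W_t+\int_0^tu_s\,\dd s$. We denote by $(\cG_t)$ the augmented filtration of $(\xi,\wt W)$, and we write
\[
\cG=\cG_T,\qquad \hE[\,\cdot\,]=\E_\Q[\,\cdot\mid\cG],\qquad [H]_q=\big(\hE|H|^q\big)^{1/q}.
\]
\end{definition}

Thus $[H]_q$ is a $\cG$-measurable random variable. By Girsanov's theorem, $\wt W$ is an $\mathbb F$-Brownian motion under $\Q$, and $\Q=\PP$ on $\cF_0$. The following assumption has two parameters, $L\ge1$ and $\eta>0$.

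\begin{assume}\label{as:stab}
(i) $\bar b$ and $\bar\sigma$ are measurable and $L$-Lipschitz in $x$, and $|\bar b(t,0)|$, $|\bar\sigma|$, $|\varsigma|$, $|\varsigma^{-1}|$ are bounded by $L$.\\
(ii) There is a progressively measurable random field $\Delta_t(y)\in[0,L]$ such that for all $t$ and $y\in\R^N$
\[
|\beta_t-\bar b(t,y)|+|\varsigma_t-\bar\sigma(t,y)|\le L|X_t-y|+\Delta_t(y).
\]
(iii) For every shift, every $t$ and every $\cG$-measurable random point $\mathsf y$, we have $[\Delta_t(\mathsf y)]_q\le\eta\sqrt q$ for all $q\ge2$.
\end{assume}

Part (iii) is automatic when $\Delta\le\eta$.

\subsection{Change of measure}
We will use twice the maximal inequality for exponential supermartingales. If $M$ is a continuous local martingale with $M_0=0$, and $\lambda,p>0$, then
\begin{align}\label{eq:exp}
M_t\le\frac\lambda2\langle M\rangle_t+\frac{3p}{\lambda}\ \text{ for all }t\le T,\quad\text{with probability at least }1-e^{-3p}.
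\end{align}

\begin{lemma}\label{lem:density}
There are absolute constants $c,C$ with the following property. Let $p\ge2$ be an even integer and $0<\e\le c$. Let $u$ be a shift with $\sup_t\E_\Q|u_t|^j<\infty$ for all $j$. Suppose that there is $G_0\in\cG$ with $\Q(G_0^c)\le e^{-2p}$ on which
\begin{align}\label{eq:cost}
\int_0^T[u_t]_q^2\,\dd t\le\frac{\e^2q^2}{p},\qquad q=2,4,\dotsc,p .
\end{align}
Then every random variable $F$ with values in $[0,1]$ satisfies
\begin{align}\label{eq:crude}
\E[F]\le e^p\,\E_\Q[F]+6e^{-p}.
\end{align}
If $F$ is also $\cG$-measurable, then
\begin{align}\label{eq:fine}
\big|\E[F]-\E_\Q[F]\big|\le C\e\,\E_\Q[F]+8e^{-p}.
\end{align}
\end{lemma}

\begin{proof}
The density process of $\PP$ with respect to $\Q$ is $R_t=e^{\ell_t}$, where
\[
\ell_t=I_t-\frac12\int_0^t|u_s|^2\,\dd s,\qquad I_t=\int_0^tu_s\cdot\dd\wt W_s .
\]
Put $K=6e^4$, $c=1/(4eK)$ and $\tau=\inf\{t:|\ell_t|\ge K\e p\}\wedge T$. Note that $R_\tau\le e^p$.

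\medskip
\textit{Step 1:} We bound the conditional moments of $\ell_\tau$. Fix an even $q\le p$ and put $A=\e^2q^2/p$. Apply Lemma~\ref{lem:ito} to $D_t=I_{t\wedge\tau}$, with $\gamma=0$, $a=0$ and $\theta=\e q$. On $G_0$ the resulting processes satisfy
\[
U_t\le\e^2q^2+pA+M_t,\qquad \langle M\rangle_T\le4A\sup_{s\le T}U_s .
\]
Use \eqref{eq:exp} with $\lambda=1/(4A)$. Outside a further $\cG$-measurable event of $\Q$-probability at most $e^{-3p}$, we get
\[
[I_\tau]_q^2\le\sup_{t\le T}U_t\le2(\e^2q^2+13pA)=28\,\e^2q^2 .
\]
Let $G\subset G_0$ be the event on which this holds for all even $q\le p$. Then $G\in\cG$ and $\Q(G^c)\le2e^{-2p}$. By Minkowski's inequality, $[\int_0^T|u_t|^2\dd t]_{q/2}\le A\le\e q$ on $G$. Taking $q=2j$, we obtain on $G$
\begin{align}\label{eq:ell}
[\ell_\tau]_j\le12\,\e j,\qquad j=1,\dotsc,p/2 .
\end{align}
For $j>p/2$ we have $[\ell_\tau]_j\le K\e p\le2K\e j$ by the definition of $\tau$. Hence on $G$
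\begin{align}\label{eq:Rtau}
\hE|R_\tau-1|\le\sum_{j\ge1}\frac{(2K\e j)^j}{j!}\le\sum_{j\ge1}(2eK\e)^j\le C\e .
\end{align}

\medskip
\textit{Step 2:} We remove the stopping time. Markov's inequality and \eqref{eq:ell} with $j=p/2$ give
\[
\Q(\tau<T)\le\Q(G^c)+(6/K)^{p/2}\le3e^{-2p}.
\]
Therefore $\PP(\tau<T)=\E_\Q[R_\tau1_{\{\tau<T\}}]\le3e^{-p}$, and
\[
\big|\E[F]-\E_\Q[R_\tau F]\big|\le\E_\Q\big[(R_T+R_\tau)1_{\{\tau<T\}}\big]\le6e^{-p}.
\]
This proves \eqref{eq:crude}. If $F$ is $\cG$-measurable, then \eqref{eq:Rtau} yields
\[
\big|\E_\Q[(R_\tau-1)F]\big|\le\E_\Q\big[F\,\hE|R_\tau-1|\big]\le C\e\,\E_\Q[F]+e^p\,\Q(G^c),
\]
and \eqref{eq:fine} follows.
\end{proof}

\subsection{Perturbation of the drift}

\begin{thm}\label{thm:drift}
Suppose Assumption~\ref{as:stab} holds and $\varsigma_t=\bar\sigma(t,X_t)$. There are $c,C$, depending only on $L,T$, such that for all $p\ge1$ with $\sqrt p\,\eta\le c$ and all Borel $f:C([0,T];\R^N)\to[0,1]$,
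\[
\big|\E f(X)-\E f(\bar X)\big|\le C\sqrt p\,\eta\,\E f(\bar X)+Ce^{-p}.
\]
\end{thm}

\begin{proof}
After rounding up, we may assume that $p$ is an even integer. Take $u_t=\varsigma_t^{-1}(\beta_t-\bar b(t,X_t))$. Then $|u_t|\le L\Delta_t(X_t)$ is bounded, so $u$ is a shift. We have $\dd X_t=\bar b(t,X_t)\dd t+\bar\sigma(t,X_t)\dd\wt W_t$. By pathwise uniqueness, $X$ is $\cG$-measurable and $\E_\Q f(X)=\E f(\bar X)$. Assumption~\ref{as:stab}(iii) gives $[u_t]_q^2\le L^2\eta^2q$. Thus \eqref{eq:cost} holds almost surely with $\e=L\sqrt{Tp}\,\eta$, and we conclude by \eqref{eq:fine}.
\end{proof}

\subsection{Perturbation of the volatility}
When the volatilities differ, the two laws on path space can be mutually singular. We therefore compare the terminal values. The test functions may have an exponentially large Lipschitz constant, which will later allow us to reach all Borel sets.

\begin{thm}\label{thm:vol}
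Suppose Assumption~\ref{as:stab} holds. There are $c,C$, depending only on $L,T$, such that for all $p\ge1$ with $p\eta\le c$ and all $e^p$-Lipschitz $f:\R^N\to[0,1]$,
\[
\big|\E f(X_T)-\E f(\bar X_T)\big|\le Cp\eta\,\E f(\bar X_T)+Ce^{-p}.
\]
\end{thm}

\begin{proof}
Again we may assume that $p$ is an even integer. Put $K_0=7(1+T)+2$, $\kappa=96L^2K_0$ and
\[
\gamma_t=\kappa p+\frac1{T-t+e^{-6p}} .
\]
This function is increasing and satisfies
\begin{align}\label{eq:gamma}
\gamma_t\ge\kappa p,\qquad\gamma_T\ge e^{6p},\qquad\gamma_t'\le\gamma_t^2,\qquad\int_0^T\gamma_t\,\dd t\le2\kappa p(1+T).
\end{align}

\medskip
\textit{Step 1:} We construct the coupling. Let $Y$ solve
\[
\dd Y_t=\bar b(t,Y_t)\,\dd t+\bar\sigma(t,Y_t)(\dd W_t+u_t\,\dd t),\qquad u_t=\gamma_t\,\varsigma_t^{-1}(X_t-Y_t),\qquad Y_0=\xi .
\]
In terms of $D=X-Y$ and $\dd\wt W=\dd W+u\,\dd t$, this equation reads
\begin{align}\label{eq:D}
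\dd D_t=(-\gamma_tD_t+a_t)\,\dd t+\Sigma_t\,\dd\wt W_t,\qquad a_t=\beta_t-\bar b(t,Y_t),\quad\Sigma_t=\varsigma_t-\bar\sigma(t,Y_t).
\end{align}
View \eqref{eq:D} as an equation for $D$ driven by $W$. Its coefficients are locally Lipschitz, its volatility is bounded, and its drift is bounded by a constant times $1+|D|$. Hence it has a unique global solution. By Gr\"onwall's inequality, $\sup_t|D_t|$ has a Gaussian tail, with constants that depend on $p$. The same is then true of $\sup_t|u_t|$. So Novikov's condition holds on short intervals, and $u$ is a shift by \cite[Corollary 3.5.14]{KaSh}. The same application of Gr\"onwall's inequality shows that $\sup_t|D_t|$ has all moments under $\Q$.

Under $\Q$, the process $Y$ solves the equation of $\bar X$ driven by $\wt W$. Therefore $Y$ is $\cG$-measurable and
\begin{align}\label{eq:lawY}
\E_\Q f(Y_T)=\E f(\bar X_T).
\end{align}

\medskip
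\textit{Step 2:} Fix an even $q\le p$ and put $\rho=q^2\eta^2$. Apply Lemma~\ref{lem:ito} to \eqref{eq:D} with $\theta^2=\eta^2/\gamma_T$. By Assumption~\ref{as:stab}(ii) and (iii) with $\mathsf y=Y_t$, both $[a_t]_q$ and $[\Sigma_t]_q$ are at most $H_t=L\sqrt{U_t}+\eta\sqrt q$. Moreover,
\[
2\sqrt{U_t}H_t+(q-1)H_t^2\le U_t+qH_t^2\le(1+2qL^2)U_t+2\rho\le\tfrac12\gamma_tU_t+2\rho ,
\]
and $2\gamma_t\theta^2\le\rho$. Hence
\[
\dd U_t\le\big(-\tfrac32\gamma_tU_t+3\rho\big)\dd t+\dd M_t,\qquad\dd\langle M\rangle_t\le8U_t(L^2U_t+\rho)\,\dd t .
\]
Let $\wt M_t=\int_0^t\gamma_s\,\dd M_s$. Using \eqref{eq:gamma} and $\gamma_0U_0\le\rho$, we obtain
\begin{align}\label{eq:energy}
\gamma_tU_t+\frac12\int_0^t\gamma_s^2U_s\,\dd s\le(K_0-2)\kappa p\rho+\wt M_t .
\end{align}

Work on the event in \eqref{eq:exp} for $\wt M$ and $\lambda=1/(32L^2K_0\rho)$, for which $3p/\lambda=\kappa p\rho$. Suppose that $U\le K_0\rho$ on $[0,t]$. Then $\langle\wt M\rangle_t\le16L^2K_0\rho\int_0^t\gamma_s^2U_s\,\dd s$, and \eqref{eq:energy} gives
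\begin{align}\label{eq:closed}
\gamma_tU_t+\frac14\int_0^t\gamma_s^2U_s\,\dd s\le(K_0-1)\kappa p\rho .
\end{align}
In particular $U_t\le(K_0-1)\rho$. Since $U$ is continuous and $U_0\le\rho$, it never reaches $K_0\rho$. So \eqref{eq:closed} holds at $t=T$.

\medskip
\textit{Step 3:} Let $G_0\in\cG$ be the intersection of the events used in \textit{Step 2} for $q=2,4,\dotsc,p$. Then $\Q(G_0^c)\le e^{-2p}$. Since $[u_t]_q^2\le L^2\gamma_t^2U_t$, the bound \eqref{eq:closed} gives \eqref{eq:cost} with
\[
\e=2L\sqrt{K_0\kappa}\;p\eta .
\]
We choose $c$ so small that Lemma~\ref{lem:density} applies. By \eqref{eq:fine} and \eqref{eq:lawY},
\begin{align}\label{eq:YT}
\big|\E f(Y_T)-\E f(\bar X_T)\big|\le Cp\eta\,\E f(\bar X_T)+8e^{-p}.
\end{align}
For $q=2$, \eqref{eq:closed} shows that $\hE|D_T|^2\le4K_0\kappa p\eta^2/\gamma_T\le e^{-6p}$ on $G_0$. Thus $F=1\wedge(e^p|D_T|)$ satisfies $\E_\Q[F]\le2e^{-2p}$. By \eqref{eq:crude},
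\[
\E\big|f(X_T)-f(Y_T)\big|\le\E[F]\le8e^{-p}.
\]
Together with \eqref{eq:YT}, this proves the theorem.
\end{proof}

\section{Propagation of Chaos}

We return to the systems \eqref{eq:particle} and \eqref{eq:limit}, with particles in $\R^m$.

\begin{assume}\label{as:net}
(i) For some $d\ge1$, we have $0\le w_{ij}\le1/d$ and $\sum_jw_{ij}\le1$.\\
(ii) $g:\R^m\times\R^m\to\R^{m'}$ is $L$-Lipschitz and bounded by $L$.\\
(iii) $b(t,x,z)\in\R^m$ and $\sigma(t,x,z)\in\R^{m\times m}$ are measurable and $L$-Lipschitz in $(x,z)$. The quantities $|b(t,0,0)|$, $|\sigma|$, $|\sigma^{-1}|$ are bounded by $L$, and $|\sigma(t,x,z)-\sigma(s,x,z)|\le L|t-s|^{1/2}$.\\
(iv) $(W^1,\dotsc,W^n)$ is an $mn$-dimensional $\mathbb F$-Brownian motion. The $\xi^i$ are independent and $\cF_0$-measurable, with $\E|\xi^i|^2\le L$.
\end{assume}

Both systems have unique strong solutions by Picard iteration, and $\bar X^i$ is a function of $(\xi^i,W^i)$. We assume neither symmetry of $w$ nor a bound on its column sums. In this section, $S$ is a set of $k$ particles, and constants depend only on $k,L,T,m,m'$.

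\subsection{Rare events}

\begin{lemma}\label{lem:net}
Under Assumption~\ref{as:net}, the processes $X^S$ and $\bar X^S$, driven by $W^S$, satisfy Assumption~\ref{as:stab} with a constant $C$ in place of $L$ and with $\eta=C/\sqrt d$.
\end{lemma}

\begin{proof}
\textit{Step 1:} Write $\bar b^j(t,y)=b(t,y,\bar z^j_t(y))$ and $\bar\sigma^j(t,y)=\sigma(t,y,\bar z^j_t(y))$, and put
\[
\delta^j_t(y)=\Big|\sum_lw_{jl}\,g(y,X^l_t)-\bar z^j_t(y)\Big|\le2L .
\]
For every $j$ and $y\in\R^m$, the Lipschitz conditions give
\begin{align}\label{eq:coeff}
|b(t,X^j_t,Z^j_t)-\bar b^j(t,y)|+|\sigma(t,X^j_t,Z^j_t)-\bar\sigma^j(t,y)|\le C\big(|X^j_t-y|+\delta^j_t(y)\big).
\end{align}
So parts (i) and (ii) of Assumption~\ref{as:stab} hold with $\Delta_t(y)=C\sum_{i\in S}\delta^i_t(y^i)$. Fix a shift of $W^S$, an index $i\in S$ and a $\cG$-measurable point $\mathsf y\in\R^m$. It remains to show that
\begin{align}\label{eq:goal}
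[\delta^i_t(\mathsf y)]_q\le C\sqrt{q/d},\qquad q\ge2 .
\end{align}

\medskip
\textit{Step 2:} Under $\Q$, the pair $(\wt W,W^{S^c})$ is an $\mathbb F$-Brownian motion, and the initial states keep their joint law. This has two consequences. First, the processes $\bar X^j$, $j\notin S$, keep their laws, and they are independent of each other and of $\cG$. Second, $W^{S^c}$ is a Brownian motion in the enlarged filtration $(\cF_t\vee\cG)$. Indeed, $\cF_t$ and the increments of $\wt W$ and of $W^{S^c}$ after time $t$ are mutually independent.

Let $\phi(x)=|x|^2/(1+|x|^2)$ and $\phi^j_t=\phi(X^j_t-\bar X^j_t)$. Define
\[
\zeta^j_t(y)=\Big|\sum_{l\notin S\cup\{j\}}w_{jl}\big(g(y,\bar X^l_t)-\E[g(y,\bar X^l_t)]\big)\Big| .
\]
We have $|g(y,x)-g(y,x')|^2\le C\phi(x-x')$, and the indices $l\in S\cup\{j\}$ carry weight at most $(k+1)/d$. Therefore
\begin{align}\label{eq:split}
\delta^j_t(y)^2\le C\Big(\sum_{l\notin S}w_{jl}\phi^l_t+\zeta^j_t(y)^2+\frac1{d^2}\Big).
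\end{align}
Since $\sum_lw_{jl}^2\le1/d$, Hoeffding's inequality gives $c_0>0$ such that $\E_\Q\exp(c_0d\,\zeta^j_t(y)^2)\le2$ for each fixed $y$. By the independence just noted,
\begin{align}\label{eq:hoeff}
\hE\exp\big(c_0d\,\zeta^i_t(\mathsf y)^2\big)\le2,\qquad\hE\exp\big(c_0d\,\zeta^j_t(\bar X^j_t)^2\big)\le2\quad\text{for }j\notin S .
\end{align}

\medskip
\textit{Step 3:} We have $|\nabla\phi(x)|=2|x|(1+|x|^2)^{-2}$ and $|\nabla^2\phi(x)|\le C(1+|x|^2)^{-2}$. For $j\notin S$, apply It\^o's formula, and use \eqref{eq:coeff} and \eqref{eq:split} with $y=\bar X^j_t$. This gives
\begin{align}\label{eq:phi}
\dd\phi^j_t\le C\Big(\phi^j_t+\sum_{l\notin S}w_{jl}\phi^l_t+\zeta^j_t(\bar X^j_t)^2+\frac1{d^2}\Big)\dd t+\dd M^j_t .
\end{align}
Here $M^j$ is a stochastic integral against $W^j$, and $\dd\langle M^j\rangle_t\le C\phi^j_t\,\dd t$ because $\sigma$ is bounded. Under $\Q$, the $M^j$ are orthogonal martingales in the enlarged filtration.

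We sum \eqref{eq:phi} with weights of the type used by Liggett and Spitzer \cite{LS}, namely $\pi_j=\sum_{s\ge1}2^{-s}(w^s)_{ij}$, where $w^s$ is the matrix power. Every $w^s$ satisfies Assumption~\ref{as:net}(i). Hence
\begin{align}\label{eq:pi}
\sum_j\pi_j\le1,\qquad\pi_j\le\frac1d,\qquad\sum_j\pi_jw_{jl}\le2\pi_l,\qquad w_{ij}\le2\pi_j .
\end{align}
Put
\[
\Phi_t=d\sum_{j\notin S}\pi_j\phi^j_t,\qquad\Gamma_t=1+d\sum_{j\notin S}\pi_j\,\zeta^j_t(\bar X^j_t)^2,\qquad M_t=d\sum_{j\notin S}\pi_jM^j_t .
\]
By \eqref{eq:phi} and \eqref{eq:pi}, there is a constant $C_1$ such that
\[
\dd\Phi_t\le C_1(\Phi_t+\Gamma_t)\,\dd t+\dd M_t,\qquad\dd\langle M\rangle_t\le C_1\Phi_t\,\dd t,\qquad\Phi_0=0 .
\]
Let $\alpha_t=\alpha_0e^{-2C_1t}$ with $\alpha_0=\min\{1,c_0/(C_1T)\}$, and let $J_t=\int_0^t\alpha_s\,\dd M_s$. Then
\[
\alpha_t\Phi_t\le\alpha_0C_1\int_0^T\Gamma_s\,\dd s+J_t-\frac12\langle J\rangle_t .
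\]
Since $J$ is a martingale in the enlarged filtration, $\hE\exp(J_t-\frac12\langle J\rangle_t)\le1$. By the Cauchy--Schwarz inequality, Jensen's inequality and \eqref{eq:hoeff},
\begin{align}\label{eq:Phi}
\hE\exp\big(\tfrac12\alpha_T\Phi_t\big)\le\Big(\frac1T\int_0^T\hE\exp(c_0\Gamma_s)\,\dd s\Big)^{1/2}\le C .
\end{align}
Finally, \eqref{eq:split} and the last inequality in \eqref{eq:pi} give $d\,\delta^i_t(\mathsf y)^2\le C(\Phi_t+d\,\zeta^i_t(\mathsf y)^2+1)$. So \eqref{eq:goal} follows from \eqref{eq:hoeff} and \eqref{eq:Phi}.
\end{proof}

We state the remaining results for two cases at once. In case (V) the volatility may interact, and we observe terminal states. In case (D) the function $\sigma$ does not depend on $z$, and we observe whole paths. The notation is
\begin{align*}
\text{(V):}&\qquad\chi^i=X^i_T,\qquad\bar\chi^i=\bar X^i_T,\qquad\e(p)=p/\sqrt d\,;\\
\text{(D):}&\qquad\chi^i=X^i,\qquad\ \bar\chi^i=\bar X^i,\qquad\ \e(p)=\sqrt{p/d}\,.
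\end{align*}

\begin{thm}\label{thm:main}
Suppose Assumption~\ref{as:net} holds. In both cases there are $c,C$ such that for all $p\ge1$ with $\e(p)\le c$ and all Borel functions $f$ with values in $[0,1]$,
\begin{align}\label{eq:main}
\big|\E f(\chi^S)-\E f(\bar\chi^S)\big|\le C\e(p)\,\E f(\bar\chi^S)+Ce^{-p}.
\end{align}
\end{thm}

\begin{proof}
Case (D) follows from Lemma~\ref{lem:net} and Theorem~\ref{thm:drift}. Consider case (V). The drifts are bounded by $C(1+|X^j_t|)$ and the volatilities by $L$. Hence $\E|X^j_t|^2\le C$ and $\E|X^j_t-X^j_s|^2\le C|t-s|$ for all $j$. It follows that $\E|Z^j_t-Z^j_s|^2\le C|t-s|$. The same bounds hold for \eqref{eq:limit}. Thus Lemma~\ref{lem:reg} applies to both $X^S$ and $\bar X^S$.

Take $r=e^{-3p}$. By that lemma, replacing $f$ with $P_rf$ changes both expectations by at most $Ce^{-p}$. The function $P_rf$ is $e^{3p}$-Lipschitz. We conclude by Lemma~\ref{lem:net} and Theorem~\ref{thm:vol}, with $3p$ in place of $p$.
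\end{proof}

\begin{corollary}\label{cor:relative}
Suppose Assumption~\ref{as:net} holds. Let $A$ be a Borel set with $\vartheta=\PP(\bar\chi^S\in A)>0$, and put $p=1+\log(d/\vartheta)$. If $\e(p)\le c$, then
\[
\big|\PP(\chi^S\in A)/\vartheta-1\big|\le C\e(p).
\]
In particular, as $d\to\infty$ the ratio tends to one if $\vartheta=e^{-o(\sqrt d)}$ in case (V), and if $\vartheta=e^{-o(d)}$ in case (D).
\end{corollary}

\begin{proof}
Take $f=1_A$ in \eqref{eq:main}, and note that $e^{-p}\le\vartheta/d\le\e(p)\vartheta$.
\end{proof}

\subsection{Extremes}
The next lemma passes from finitely many particles to the whole population. It makes no use of the dynamics.

\begin{lemma}\label{lem:transfer}
For each $n$, let $(\chi^i)_{i\le n}$ and $(\bar\chi^i)_{i\le n}$ be random elements of a measurable space, the $\bar\chi^i$ being independent. Suppose that for every $k$ there are numbers $\e_{n,k}\to0$, as $n\to\infty$, such that
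\begin{align}\label{eq:hyp}
\big|\E f(\chi^S)-\E f(\bar\chi^S)\big|\le\e_{n,k}\big(\E f(\bar\chi^S)+n^{-k}\big)
\end{align}
for all $|S|=k$ and all measurable $f$ with values in $[0,1]$. Let $A_n$ be measurable sets with $\sum_i\PP(\bar\chi^i\in A_n)\le\lambda$ for a fixed $\lambda$, and define
\[
\Xi_n=\{(i,\chi^i):\chi^i\in A_n\},\qquad\bar\Xi_n=\{(i,\bar\chi^i):\bar\chi^i\in A_n\}.
\]
Then $\TV(\Xi_n,\bar\Xi_n)\to0$.
\end{lemma}

\begin{proof}
Let $F$ be a measurable function of finite configurations with values in $[0,1]$. Put $F^*(\omega)=\sum_{\omega'\subset\omega}(-1)^{|\omega\setminus\omega'|}F(\omega')$. Then $|F^*(\omega)|\le2^{|\omega|}$, and M\"obius inversion gives $F(\Xi)=\sum_{\omega\subset\Xi}F^*(\omega)$. Let $F_K(\Xi)$ be the part of this sum with $|\omega|<K$. It equals $F(\Xi)$ if $|\Xi|<K$. If $|\Xi|\ge K$, then $\binom{|\Xi|}k\le\binom{|\Xi|}K\binom Kk$ for $k<K$. In both cases
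\[
|F(\Xi)-F_K(\Xi)|\le3^K\binom{|\Xi|}K .
\]
By independence, $\E\binom{|\bar\Xi_n|}k\le\lambda^k/k!$ for all $k$. Summing \eqref{eq:hyp} over $S$ gives $\E\binom{|\Xi_n|}K\le\lambda^K/K!+o(1)$. Now apply \eqref{eq:hyp} to the positive and negative parts of $2^{-k}F^*$, multiplied by the indicator that all $k$ points lie in $A_n$. This yields
\[
\big|\E F_K(\Xi_n)-\E F_K(\bar\Xi_n)\big|\le\sum_{1\le k<K}2^{k+1}\e_{n,k}\Big(\frac{\lambda^k}{k!}+1\Big)\to0 .
\]
These bounds are uniform in $F$. Hence $\limsup_n\TV(\Xi_n,\bar\Xi_n)\le2(3\lambda)^K/K!$, and we let $K\to\infty$.
\end{proof}

\begin{thm}\label{thm:extremes}
Consider a sequence of systems satisfying Assumption~\ref{as:net} with fixed $L,T,m,m'$ and with $d=d_n$. Suppose that
\[
\frac{d_n}{(\log n)^2}\to\infty\ \text{ in case (V)},\qquad\frac{d_n}{\log n}\to\infty\ \text{ in case (D)}.
\]
(i) If $A_n$ are Borel sets with $\sup_n\sum_i\PP(\bar\chi^i\in A_n)<\infty$, then $\TV(\Xi_n,\bar\Xi_n)\to0$.\\
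(ii) Fix $r\ge1$. Let $\varphi_n$ be real Borel functions such that no $\varphi_n(\bar\chi^i)$ has an atom. Let $\mathcal T_n$ be the ordered list of the $r$ pairs $(i,\chi^i)$ with the largest scores $\varphi_n(\chi^i)$, ties being broken by label. Define $\bar{\mathcal T}_n$ in the same way. Then $\TV(\mathcal T_n,\bar{\mathcal T}_n)\to0$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} with $p=(k+1)\log n$ gives \eqref{eq:hyp}, so (i) follows from Lemma~\ref{lem:transfer}. For (ii), fix $\lambda\ge2r$. For $n>\lambda$ there is a level $x_n^*$ such that $A_n=\{\varphi_n>x_n^*\}$ satisfies $\sum_i\PP(\bar\chi^i\in A_n)=\lambda$. Chebyshev's inequality gives $\PP(|\bar\Xi_n|<r)\le4/\lambda$. On $\{|\Xi_n|\ge r\}$, the list $\mathcal T_n$ is a function of $\Xi_n$, and the same function gives $\bar{\mathcal T}_n$ on $\{|\bar\Xi_n|\ge r\}$. By (i), $\limsup_n\TV(\mathcal T_n,\bar{\mathcal T}_n)\le8/\lambda$. Now let $\lambda\to\infty$.
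\end{proof}

\begin{remark}
By Lemma~\ref{lem:reg}, each $\bar X^i_T$ has a density. So the score can be a coordinate, the norm, or any Borel function whose level sets are Lebesgue null. Total variation is not affected by normalization. Therefore every limit theorem for the $r$ largest values of the independent system carries over to \eqref{eq:particle}, with the same normalizing constants.
\end{remark}

\section{Sharpness of the thresholds}

Take any sequence of $d_n$-regular graphs on $n$ vertices, with $d=d_n\ge1$ and $w_{ij}=1_{\{i\sim j\}}/d$. Let $m=2$, $T=1$, $\xi^i=0$ and $g(x,y)=\sin y_2$. For $z\in[-1,1]$ we consider the coefficients
\begin{align*}
\text{(V):}&\qquad b=0,\qquad\sigma=\operatorname{diag}\big(\sqrt{1+z/2},\,1\big);\\
\text{(D):}&\qquad b=(z,0),\qquad\sigma=I.
\end{align*}
We extend them continuously by constants outside $[-1,1]$, so that Assumption~\ref{as:net} holds. The second coordinates are independent Brownian motions $B^j$, and $\bar z^i=0$. Hence the first coordinates of the $\bar X^i_1$ are i.i.d.\ standard normal.

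Let $\mathsf M_n$ and $\bar{\mathsf M}_n$ be the maxima of the first coordinates at time $1$ in the two systems. Let $\Psi$ be the standard normal tail function. Fix $x\in\R$, and for large $n$ define $x_n$ by $n\Psi(x_n)=e^{-x}$. Then $x_n^2\sim2\log n$ and
\[
\PP(\bar{\mathsf M}_n\le x_n)\to\exp(-e^{-x}).
\]
Finally, let $s^2>0$ be the variance of $\int_0^1\sin B^1_t\,\dd t$.

\begin{thm}\label{thm:sharp}
Let $\theta\in[0,\infty)$. Suppose that $d_n/(\log n)^2\to\theta$ in example (V), or that $d_n/\log n\to\theta$ in example (D). If $\theta>0$, then
\[
\PP(\mathsf M_n\le x_n)\to\exp\big(-e^{-(x-a)}\big),
\]
where $a=s^2/(8\theta)$ in example (V) and $a=s^2/\theta$ in example (D). If $\theta=0$, then $\PP(\mathsf M_n\le x_n)\to0$.
\end{thm}

\begin{proof}
\textit{Step 1:} Put $V_i=d^{-1/2}\sum_{j\sim i}\int_0^1\sin B^j_t\,\dd t$ and $v_i=V_i/\sqrt d\in[-1,1]$. Given $B$, the first coordinates at time $1$ are independent. Their laws are $N(0,1+v_i/2)$ in (V) and $N(v_i,1)$ in (D). Hence
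\begin{align}\label{eq:prod}
\PP(\mathsf M_n\le x_n)=\E\prod_{i=1}^n(1-q_i),\qquad q_i=\Psi(y_i),
\end{align}
where $y_i=x_n/\sqrt{1+v_i/2}$ in (V) and $y_i=x_n-v_i$ in (D). For large $n$ we have $y_i\ge x_n/2$, so $\max_iq_i\to0$ uniformly.

Since $y\le-(\log\Psi)'(y)\le y+1/y$ for $y>0$, we have, uniformly in $v_i$,
\[
\log\big(\Psi(y_i)/\Psi(x_n)\big)=(1+o(1))\,\tfrac12(x_n^2-y_i^2).
\]
The quantity $\frac12(x_n^2-y_i^2)$ equals $x_n^2v_i/(4+2v_i)$ in (V) and $x_nv_i-v_i^2/2$ in (D). Put $\kappa_n=x_n^2/(4\sqrt d)$ in (V) and $\kappa_n=x_n/\sqrt d$ in (D). Then
\begin{align}\label{eq:ratio}
q_i=\Psi(x_n)\exp\big(\kappa_nV_i\,h_n(V_i)\big),
\end{align}
where $1/2\le h_n\le3$ for large $n$, and $h_n\to1$ locally uniformly if $d\to\infty$.

\medskip
\textit{Step 2:} Let $\theta>0$. Then $d\to\infty$ and $\kappa_n\to\kappa$, where $\kappa^2s^2/2=a$. The variables $V_i$ have a common law, which converges to $N(0,s^2)$, and $\E e^{tV_i}\le e^{t^2/2}$ for all real $t$. By \eqref{eq:ratio} and uniform integrability,
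\[
\E[nq_i]\to e^{-x+a},\qquad\E[(nq_i)^2]\le C .
\]
The variables $V_i$ and $V_j$ are independent unless $i$ and $j$ have a common neighbor. For given $i$, this happens for at most $d^2$ indices $j$. So the variance of $\sum_iq_i$ is at most $Cd^2/n\to0$. Thus $\sum_iq_i\to e^{-x+a}$ in probability, and the claim follows from \eqref{eq:prod}.

\medskip
\textit{Step 3:} Let $\theta=0$, so that $\kappa_n\to\infty$. Each $V_i$ is symmetric, with variance $s^2$ and $\E V_i^4\le3$. By the Paley--Zygmund inequality, $\PP(V_i\ge s/2)\ge c$ for all $d\ge1$. The variance argument of \textit{Step 2} shows that, with probability tending to one, $V_i\ge s/2$ for at least $cn/2$ indices. By \eqref{eq:ratio}, $\sum_iq_i\to\infty$ in probability, and \eqref{eq:prod} tends to zero.
\end{proof}

Combining Theorems~\ref{thm:extremes} and \ref{thm:sharp}, and passing to subsequences, we obtain the following characterization.

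\begin{corollary}
Fix any sequence of $d_n$-regular graphs. The conclusion of Theorem~\ref{thm:extremes}(ii) holds for all data satisfying Assumption~\ref{as:net} if and only if $d_n/(\log n)^2\to\infty$. It holds for all such data with non-interacting volatility if and only if $d_n/\log n\to\infty$.
\end{corollary}

\begin{remark}
The ranges of $\vartheta$ in Corollary~\ref{cor:relative} are also optimal, even on the complete graph. Indeed, \eqref{eq:ratio} only uses $x_n\to\infty$. Let $d\to\infty$ and choose $x_n$ so that $\kappa_n=1$. Then $\E[q_i]/\Psi(x_n)\to e^{s^2/2}\ne1$, while $-\log\Psi(x_n)\sim2\sqrt d$ in (V) and $-\log\Psi(x_n)\sim d/2$ in (D). We do not claim that the rate $\e(p)$ is optimal inside these ranges.
\end{remark}

\begin{remark}
Ellipticity cannot simply be dropped. Take $m=1$, $w_{ij}=1/n$, $\sigma=0$, $b=z$, and $g(x,y)=y$ for $|y|\le e^T$. Let the $\xi^i$ be uniform on $[-1,1]$. Then $\bar X^i_T=\xi^i$ and $X^i_T=\xi^i+(e^T-1)\frac1n\sum_j\xi^j$. So $\max_i\bar X^i_T\le1$, whereas $\PP(\max_iX^i_T>1)\to1/2$.
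\end{remark}

\section{Mean field and rank-based models}

On the complete graph, the coefficients usually converge at a polynomial rate, which is much more than Theorem~\ref{thm:vol} needs. This leads to a criterion that does not refer to the form of the interaction, and that allows unbounded or discontinuous kernels. For each $n$, consider real processes
\[
\dd X^i_t=\beta^i_t\,\dd t+\varsigma^i_t\,\dd W^i_t,\qquad\dd\bar X^i_t=\bar b(t,\bar X^i_t)\,\dd t+\bar\sigma(t,\bar X^i_t)\,\dd W^i_t,\qquad X^i_0=\bar X^i_0=\xi^i .
\]
Here $(W^1,\dotsc,W^n)$ is an $\mathbb F$-Brownian motion and the $\xi^i$ are i.i.d. Their law and the functions $\bar b,\bar\sigma$ do not depend on $n$. We write $X^{(1)}_T\ge X^{(2)}_T\ge\dotsb$ for the order statistics.

\begin{assume}\label{as:robust}
(i) $\bar b,\bar\sigma$ are measurable and $L$-Lipschitz in $x$, with $|\bar b(t,0)|\le L$ and $L^{-1}\le\bar\sigma\le L$.\\
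(ii) The distribution function of $\bar X^1_T$ is $\alpha$-H\"older for some $\alpha\in(0,1]$.\\
(iii) We have $e_n\log n\to0$ in probability, where
\[
e_n=\max_{i\le n}\sup_{t\le T}\big(|\beta^i_t-\bar b(t,X^i_t)|+|\varsigma^i_t-\bar\sigma(t,X^i_t)|\big).
\]
\end{assume}

By Lemma~\ref{lem:reg}, part (ii) follows from (i) if $\bar\sigma$ is $1/2$-H\"older in time and $\E|\xi^1|^2<\infty$.

\begin{thm}\label{thm:robust}
Under Assumption~\ref{as:robust}, for every $r\ge1$,
\begin{align}\label{eq:order}
\sup_{x_1,\dotsc,x_r}\Big|\PP\big(X^{(l)}_T\le x_l,\ l\le r\big)-\PP\big(\bar X^{(l)}_T\le x_l,\ l\le r\big)\Big|\to0 .
\end{align}
\end{thm}

\begin{proof}
\textit{Step 1:} Choose $\eta_n>0$ with $\eta_n\log n\to0$ and $\PP(e_n>\eta_n)\to0$. Let $a^i_t$ and $s^i_t$ be the differences $\beta^i_t-\bar b(t,X^i_t)$ and $\varsigma^i_t-\bar\sigma(t,X^i_t)$, truncated at $\pm\eta_n$. Solve
\[
\dd\hat X^i_t=\big(\bar b(t,\hat X^i_t)+a^i_t\big)\dd t+\big(\bar\sigma(t,\hat X^i_t)+s^i_t\big)\dd W^i_t,\qquad\hat X^i_0=\xi^i .
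\]
By pathwise uniqueness up to the first time a truncation is active, $\hat X=X$ on $\{e_n\le\eta_n\}$. So it suffices to prove \eqref{eq:order} for $\hat X$. For $|S|=k$ and large $n$, the processes $\hat X^S$ and $\bar X^S$ satisfy Assumption~\ref{as:stab} with $\Delta=\eta=2k\eta_n$ and with $2kL$ in place of $L$.

\medskip
\textit{Step 2:} Take arbitrary levels $x_{n,1},\dotsc,x_{n,r}$. Fix $\lambda\ge2r$ and choose $x_{n,0}$ with $n\PP(\bar X^1_T>x_{n,0})=\lambda$. Define
\[
\chi^i=\big(1_{\{\hat X^i_T>x_{n,l}\}}\big)_{0\le l\le r},\qquad\bar\chi^i=\big(1_{\{\bar X^i_T>x_{n,l}\}}\big)_{0\le l\le r}.
\]
We verify \eqref{eq:hyp}. We can write $f(\chi^S)=F(\hat X^S_T)$, where $F:\R^k\to[0,1]$ is locally constant outside the union $\mathcal H$ of the hyperplanes $\{y^i=x_{n,l}\}$. Put $p=(k+1)\alpha^{-1}\log n$ and $\psi(y)=1\wedge(e^p\operatorname{dist}(y,\mathcal H))$. The functions $F^-=F\psi$ and $F^+=1-(1-F)\psi$ are $e^p$-Lipschitz, and $F^-\le F\le F^+$. By Assumption~\ref{as:robust}(ii),
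\[
\E\big[(F^+-F^-)(\bar X^S_T)\big]\le Ce^{-\alpha p}=Cn^{-k-1}.
\]
Since $p\eta_n\to0$, Theorem~\ref{thm:vol} applied to $F^\pm$ gives \eqref{eq:hyp}.

Now apply Lemma~\ref{lem:transfer} to the particles above $x_{n,0}$. When there are at least $r$ of them, they determine the event in \eqref{eq:order}. As in the proof of Theorem~\ref{thm:extremes}, the absolute difference of the two probabilities has upper limit at most $8/\lambda$. Since $\lambda$ and the levels were arbitrary, \eqref{eq:order} follows.
\end{proof}

Finally, consider the rank-based model
\begin{align}\label{eq:rank}
\dd X^i_t=b\big(F_n(t,X^i_t)\big)\,\dd t+\sigma\big(F_n(t,X^i_t)\big)\,\dd W^i_t,\qquad F_n(t,x)=\frac1n\sum_{j=1}^n1_{\{X^j_t\le x\}} .
\end{align}

\begin{assume}\label{as:rank}
(i) $b:[0,1]\to\R$ and $\sigma:[0,1]\to(0,\infty)$ have H\"older continuous derivatives.\\
(ii) The initial states are i.i.d.\ with a fixed law, which has a bounded density and a finite moment of some order greater than two.
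\end{assume}

We use the following facts, which hold under this assumption; see Kolli and Shkolnikov \cite[Section 1, Theorem 1.6 and Section 2.2]{KoSh}. The system \eqref{eq:rank} has a unique weak solution. There is a function $\bar F(t,x)$, Lipschitz in $x$ uniformly for $t\le T$, such that the diffusions $\bar X^i$ with coefficients $\bar b=b\circ\bar F$ and $\bar\sigma=\sigma\circ\bar F$ have distribution function $\bar F(t,\cdot)$ at time $t$. Moreover,
\begin{align}\label{eq:KS}
\max_{i\le n}\E\sup_{t\le T}|X^i_t-\bar X^i_t|^4\le Cn^{-2}.
\end{align}

\begin{corollary}\label{cor:rank}
Under Assumption~\ref{as:rank}, the system \eqref{eq:rank} satisfies \eqref{eq:order}.
\end{corollary}

\begin{proof}
Parts (i) and (ii) of Assumption~\ref{as:robust} hold because $\bar F$ is Lipschitz in $x$. For part (iii), note that $e_n\le C\sup_{t,x}|F_n(t,x)-\bar F(t,x)|$. Let $t_l=lT/n$, and put
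\[
\omega_n=\max_{i\le n}\ \max_{0\le l<n}\ \sup_{t_l\le t\le t_{l+1}}|X^i_t-\bar X^i_{t_l}| .
\]
By \eqref{eq:KS}, the Burkholder--Davis--Gundy inequality with exponent six and a union bound, the sequence $n^{1/6}\omega_n$ is tight. By the Dvoretzky--Kiefer--Wolfowitz inequality, with probability tending to one the empirical distribution function of $(\bar X^i_{t_l})_{i\le n}$ is uniformly within $n^{-1/4}$ of $\bar F(t_l,\cdot)$ for all $l$. Also, for every $h>0$,
\[
|\bar F(t,x)-\bar F(t',x)|\le Ch+\PP(|\bar X^1_t-\bar X^1_{t'}|>h)\le Ch+C|t-t'|h^{-2},
\]
so $\bar F$ is $1/3$-H\"older in time. Together these give $e_n\le C(\omega_n+n^{-1/4})$ with probability tending to one. Hence Theorem~\ref{thm:robust} applies.
\end{proof}

\appendix

\section{Conditional moments}

We fix a shift and use the notation of Definition~\ref{def:shift}. The following computation is a conditional form of the one behind martingale inequalities in $2$-smooth Banach spaces; see \cite{Pi}.

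\begin{lemma}\label{lem:ito}
Let $q\ge2$ be an even integer, $\theta>0$, and let $\gamma\ge0$ be a bounded deterministic function. Suppose that
\[
\dd D_t=(-\gamma_tD_t+a_t)\,\dd t+\Sigma_t\,\dd\wt W_t,\qquad D_0=0,
\]
where $a,\Sigma$ are progressively measurable and each of their moments under $\Q$ is bounded in $t$. Then $U_t=(\theta^q+\hE|D_t|^q)^{2/q}$ has a continuous version, and there is a continuous $(\cG_t)$-local martingale $M$ under $\Q$, with $M_0=0$, such that
\begin{align*}
\dd U_t&\le\Big(-2\gamma_t(U_t-\theta^2)+2\sqrt{U_t}\,[a_t]_q+(q-1)[\Sigma_t]_q^2\Big)\dd t+\dd M_t,\\
\dd\langle M\rangle_t&\le4U_t[\Sigma_t]_q^2\,\dd t .
\end{align*}
\end{lemma}

\begin{proof}
Under $\Q$, the increments of $\wt W$ after time $t$ are independent of $\cF_t$. Hence $\hE[H]=\E_\Q[H\mid\cG_t]$ for integrable $\cF_t$-measurable $H$. For square integrable progressive processes $H$, it follows that
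\[
\hE\int_0^tH_s\,\dd s=\int_0^t\hE[H_s]\,\dd s,\qquad\hE\int_0^tH_s\cdot\dd\wt W_s=\int_0^t\hE[H_s]\cdot\dd\wt W_s .
\]
Indeed, these identities are immediate for simple $H$, and both sides are continuous in $L^2$.

By It\^o's formula, the drift of $|D_t|^q$ is at most
\[
-q\gamma_t|D_t|^q+q|D_t|^{q-1}|a_t|+\tfrac12q(q-1)|D_t|^{q-2}|\Sigma_t|^2,
\]
and its integrand against $\wt W$ has norm at most $q|D_t|^{q-1}|\Sigma_t|$. Apply $\hE$ and H\"older's inequality. We find that $\mathsf N_t=\hE|D_t|^q$ is an It\^o process in $(\cG_t)$, with drift at most
\[
-q\gamma_t\mathsf N_t+qU_t^{(q-1)/2}[a_t]_q+\tfrac12q(q-1)U_t^{(q-2)/2}[\Sigma_t]_q^2
\]
and with integrand of norm at most $qU_t^{(q-1)/2}[\Sigma_t]_q$. The map $y\mapsto(\theta^q+y)^{2/q}$ is smooth and concave on $[0,\infty)$, so $\dd U_t\le\frac2qU_t^{1-q/2}\,\dd\mathsf N_t$. It remains to note that $U_t^{1-q/2}\mathsf N_t=U_t-\theta^qU_t^{1-q/2}\ge U_t-\theta^2$.
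\end{proof}

\section{Regularity of the terminal law}

The next lemma uses the method of freezing the coefficients, due to Fournier and Printems \cite{FP} and to Debussche and Romito \cite{DR}. We include the proof because we need uniform constants.

\begin{lemma}\label{lem:reg}
Let $X$ be as in \eqref{eq:two}, with $|\varsigma^{-1}|\le L$, $\E|\beta_t|\le L$ and $\E|\varsigma_t-\varsigma_s|^2\le L|t-s|$. Then the law $\mu$ of $X_T$ satisfies
\[
\TV(P_r\mu,\mu)\le Cr^{1/3},\qquad0<r\le1,
\]
where $C$ depends only on $L,T,N$. In particular, $\mu$ has a density.
\end{lemma}

\begin{proof}
For $0<\delta\le T$, let $\mu_\delta$ be the law of $X^\delta=X_{T-\delta}+\varsigma_{T-\delta}(W_T-W_{T-\delta})$. Then $\E|X_T-X^\delta|\le C\delta$, and hence $\TV(P_r\mu,P_r\mu_\delta)\le C\delta/r$. The law $\mu_\delta$ is a mixture of Gaussian laws with covariance at least $\delta L^{-2}I$. A translation by $h$ therefore changes it by at most $C|h|/\sqrt\delta$ in total variation, so $\TV(P_r\mu_\delta,\mu_\delta)\le Cr/\sqrt\delta$. Taking $\delta=Tr^{4/3}$, we obtain
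\[
\TV(P_r\mu,P_{r/2}\mu)\le C\big(\delta/r+r/\sqrt\delta\big)\le Cr^{1/3}.
\]
Thus the sequence $P_{2^{-j}r}\mu$ is Cauchy in total variation. Its weak limit is $\mu$, and summing the geometric series proves the claim.
\end{proof}

\end{document}
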